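\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\def\ff{{\mathbb F}}
\def\hh{{\mathbb H}}
\def\kk{{\mathbb K}}
\def\rr{{\mathbb R}}
\def\F{{\mathcal F}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\cE{{\mathcal E}}
\def\sZ{{\mathsf Z}}
\def\I{{\mathbf 1}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\eps{\varepsilon}

\title{\large\bf VERSHIK'S STANDARDNESS CRITERION FOR JUMP FILTRATIONS\\ IN CONTINUOUS TIME AND ITS APPLICATIONS\\ TO STOCHASTIC EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
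We prove a continuous-time version of Vershik's standardness criterion for filtrations whose martingales are purely discontinuous and have absolutely continuous predictable brackets. Such a filtration can be immersed in the filtration of a Poisson random measure if and only if two of its copies can be coupled arbitrarily closely, without anticipation, while jumping together only finitely often. We also characterize the filtration of the gamma and stable processes: it is the only one that satisfies this criterion and has the representation property with respect to a Poisson random measure of infinite diffuse intensity. As an application, the solution of an elliptic equation driven by an $\alpha$-stable process, with a coefficient of H\"older order greater than $(1-1/\alpha)^+$, has the same filtration as some $\alpha$-stable process, even when the equation has no strong solution.

\medskip\noindent
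{\bf Mathematics Subject Classification (2020):} 60G07, 60G44, 60G51, 60G55, 60H10
\end{abstract}

\section{Introduction}\label{sec1}

We study the problem of deciding, from a filtration alone, whether it comes from a process with independent increments. Unless stated otherwise, filtrations are indexed by $\rr_+$ and satisfy the usual conditions. In particular, $\ff^X$ and $\ff\vee\hh$ denote usual augmentations. A filtration $\ff$ is {\it separable} if $L^2(\F_\infty)$ is separable.

\begin{defi}
A filtration $\ff$ is {\it immersed} in $\hh$ if $\ff\subset\hh$ and all $\ff$-martingales are $\hh$-martingales. A {\it copy} of $\ff$ is a filtration $\ff'$, on any probability space, together with an isomorphism of the measure algebras of $\F_\infty$ and $\F'_\infty$ that maps $\F_t$ onto $\F'_t$ for every $t$.
\end{defi}

Immersion is the hypothesis $(H)$ of Br\'emaud and Yor \cite{BY}. By a {\it Poisson measure} of $\ff$ we mean, when no other mark space is named, an adapted point measure $N$ on $(0,\infty)\times\rr_+$ with $\ff$-compensator $dt\,dz$. We write $\wt N$ for the compensated measure. We say that $\ff$ has the {\it representation property} with respect to a point measure $\mu$ with compensator $\nu$ if $\F_0$ is trivial and every square-integrable martingale has the form $M_0+w*(\mu-\nu)$ with $w$ predictable.

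\begin{defi}
A separable filtration $\ff$ is called:\\
(i) {\it Poissonian} if $\ff=\ff^N$ for some Poisson measure $N$,\\
(ii) {\it weakly Poissonian} if it has the representation property with respect to one of its Poisson measures,\\
(iii) {\it standard} if some copy of $\ff$ is immersed in a Poissonian filtration.
\end{defi}

Every infinite diffuse L\'evy measure is isomorphic to the Lebesgue measure on $\rr_+$. Hence a filtration is Poissonian precisely when it is generated by a gamma process, by an $\alpha$-stable process with $\alpha<2$, or by any other L\'evy process with such a L\'evy measure and no Gaussian part.

For filtrations indexed by the negative integers, the analogous notions are well understood owing to Vershik \cite{V} (see \'Emery and Schachermayer \cite{ES2} and Laurent \cite{L} for probabilistic accounts). There, a filtration is standard if it can be immersed in one generated by independent random variables, and the following facts are known:\\
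(i) a filtration with independent innovations and a trivial tail need not be standard,\\
(ii) a separable filtration is standard if and only if it is {\it I-cosy}, meaning that two jointly immersed copies can be made arbitrarily close although they are independent before some finite time,\\
(iii) a standard filtration with uniformly distributed innovations is generated by a suitable choice of innovations.

In continuous time, most general results are negative. Dubins et al.\ \cite{DFST} showed that an equivalent change of probability can destroy the property of being generated by a Brownian motion. Tsirelson \cite{T} introduced cosiness as a necessary condition for this property. He used it to prove that the filtration of Walsh's Brownian motion is not Brownian, and in his example the obstruction is spread over a random Cantor set of times. This work left open whether a condition of this kind is also sufficient, that is, whether (ii) and (iii) survive in continuous time (see \'Emery \cite{E1} for a survey). The closest positive result we know of is due to \'Emery \cite{E2}. He gave a self-coupling criterion for a filtration to be Brownian, assuming that after every time $s>0$ it is generated by $\F_s$ and a Brownian motion. That assumption confines the obstruction to time zero. We answer the question, with no assumption on where the obstruction lies, for the following class.

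\begin{defi}
A {\it jump filtration} is a separable filtration with trivial $\F_0$ in which every square-integrable martingale $M$ is purely discontinuous and has an absolutely continuous bracket $\langle M\rangle$. Its {\it jump set} $J$ is the smallest random set, up to evanescence, that contains the jump times of all such martingales.
\end{defi}

All standard filtrations and all weakly Poissonian filtrations are jump filtrations. In discrete time, I-cosiness allows two copies to interact at finitely many dates only. We keep this requirement and let the dates be random.

\begin{defi}\label{defcosy}
A jump filtration $\ff$ is {\it finitely cosy} if, for every random vector $Y\in L^2(\F_\infty)$ and every $\eps>0$, there are two copies $\ff^1,\ff^2$ of $\ff$, immersed in a common filtration $\hh$, such that:\\
(i) the set $J^1\cap J^2$ is almost surely locally finite,\\
(ii) the copies of $Y$ satisfy $\E|Y^1-Y^2|^2<\eps$.
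\end{defi}

Our main results, Theorems \ref{thmP} and \ref{thmS}, state that for every jump filtration
\[
\text{standard}\iff\text{finitely cosy},\qquad\quad
\text{Poissonian}\iff\text{weakly Poissonian and standard}.
\]
These are the exact counterparts of (ii) and (iii). Filtrations with nonconstant continuous martingales are not treated here.

We proceed as follows. Section \ref{sec2} contains two preliminary lemmas. In discrete time, the main step is to freeze the remote past of one copy. In Section \ref{sec3} we replace the remote past by an initial enlargement that reveals everything except finitely many jumps, and we express the conditioning through density martingales. In Section \ref{sec4} we correct these densities by a multiplicative factor, so that the other copy keeps its law and stays immersed. Section \ref{sec5} transfers the resulting approximation to the original filtration. The main theorems are proved in Section \ref{sec6}, and two applications are given in Section \ref{sec7}. The classical results that we use are stated in the appendix.

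\section{Jump Filtrations and Poisson Measures}\label{sec2}

Let $\ff$ be a jump filtration. Choose bounded martingales $M^n$ whose terminal values are dense in $L^2(\F_\infty)$, and constants $c_n>0$ such that $\Gamma=(c_nM^n)_{n\ge1}$ is a c\`adl\`ag process in $\ell^2$ with $|\Gamma|\le 1/2$. We call $\Gamma$ the {\it generating martingale}. The variables $M^n_t$ are dense in $L^2(\F_t)$, so $\F_t=\sigma(\Gamma_t)$ up to null sets. Doob's inequality gives $J=\{t:\Delta\Gamma_t\neq0\}$. The jump measure $\mu$ of $\Gamma$ has a compensator $\nu_t(dx)\,dt$ with $\int|x|^2\nu_t(dx)<\infty$. Since the stochastic integrals with respect to $\mu-\nu$ form a closed space containing all $M^n-M^n_0$, the filtration $\ff$ has the representation property with respect to $\mu$.

\subsection{Enlargement by a Driving Poisson Measure}

Let $N$ be a Poisson measure whose marks lie in a $\sigma$-finite standard measure space $(\sZ,\lambda)$. If $\theta(t,z)$ is a predictable function with values in $E\cup\{\partial\}$, where $E$ is a standard Borel space, then $\theta(N)$ denotes the point measure obtained by replacing each point $(t,z)$ with $(t,\theta(t,z))$ and deleting the points sent to $\partial$. For a bounded predictable function $h>-1$ such that $\iint|h|\,d\lambda\,dt$ is bounded by a constant, we set
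\[
\cE^N_t(h)=\exp\Big(-\int_0^t\!\!\int h\,d\lambda\,ds\Big)\prod_{(s,z)\in N,\ s\le t}\big(1+h(s,z)\big).
\]
This is the stochastic exponential of $h*\wt N$, and it is bounded in every $L^p$. A {\it test function} is a Borel function $g:\rr_+\times\sZ\to[-1/2,0]$ that vanishes outside a set of finite measure.

\begin{lem}\label{lemext}
Let $\ff$ be immersed in $\hh$, let $N$ be a Poisson measure of $\hh$ with marks in $\sZ$, and let $\theta$ be $\ff$-predictable. Assume that $\mu=\theta(N)$ is $\ff$-adapted and that $\ff$ has the representation property with respect to $\mu$. Then:\\
(i) the filtration $\kk=\ff\vee\ff^N$ is immersed in $\hh$ and has the representation property with respect to $N$,\\
(ii) for every test function $g$ and every $V\in L^\infty(\F_\infty)$,
\[
\E\big(V\cE^N_\infty(g)\big)=\E\big(V\cE^N_\infty(\bar g\circ\theta)\big),
\]
where $\bar g(t,\cdot)$ is the density on $E$ of the image of $g(t,\cdot)\lambda$ under $\theta(t,\cdot)$ with respect to the image of $\lambda$, and $\bar g(t,\partial)=0$.
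\end{lem}

\begin{proof}
We take an $\ff$-predictable version of $\bar g$ with values in $[-1/2,0]$, and we set $g_1=\bar g\circ\theta$ and $g_2=(g-g_1)/(1+g_1)$. Both functions are bounded, and their $L^1$ norms are bounded by constants. The definition of $\bar g$ gives
\begin{equation}\label{orth}
\int g_2(t,z)\,w(t,\theta(t,z))\,\lambda(dz)=0
\end{equation}
whenever $w(t,\partial)=0$ and $w(t,\theta(t,\cdot))\in L^2(\lambda)$. In particular $\int g_1g_2\,d\lambda=0$, and thus $\cE^N(g)=\cE^N(g_1)\,\cE^N(g_2)$.

The variable $V\cE^N_\infty(g_1)$ is $\F_\infty$-measurable. The $\ff$-martingale $M$ that it closes can therefore be written as $M=M_0+(w\circ\theta)*\wt N$. Integration by parts and \eqref{orth} yield
\[
M\,\cE^N(g_2)=M_0+\Big(\cE^N_-(g_2)\big((1+g_2)\,w\circ\theta+M_-g_2\big)\Big)*\wt N .
\]
The left-hand side is dominated in $L^2$ and has the terminal value $V\cE^N_\infty(g)$. Taking expectations proves (ii).

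The variables $V\cE^N_\infty(g)$ are total in $L^2({\mathcal K}_\infty)$, because a generating function is determined by its values on $[1/2,1]^n$. Consequently, every element of $L^2({\mathcal K}_\infty)$ is a constant plus the integral of a $\kk$-predictable square-integrable function with respect to $\wt N$. Such integrals are $\kk$-adapted $\hh$-martingales, which proves (i).
\end{proof}

\subsection{Simple Rearrangements}

A process on $(0,T]$ is {\it $\kk$-simple} if it takes finitely many values and, for some grid $0=t_0<\dots<t_n=T$, it is constant and ${\mathcal K}_{t_k}$-measurable on each $(t_k,t_{k+1}]$. Let $\varphi$ be a $\kk$-simple process whose values are measure-preserving Borel bijections of $\rr_+$, extended by the identity after $T$. We call $\varphi(N)$ a {\it $\kk$-simple rearrangement} of a Poisson measure $N$. It is again a Poisson measure, and it inherits the representation property from $N$.

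Let $\sZ$ be either $\rr_+$ or $[-m,\infty)\times[0,1)$, with $m$ an integer, endowed with the Lebesgue measure. Fix an integer $p$ and a dyadic number $a>0$. A {\it configuration} is a family $A=(A_1,\dots,A_p)$ of disjoint Borel subsets of $\sZ$, each of measure $a$. We identify it with $\I_A=(\I_{A_j})_{j\le p}\in L^2(\sZ)^p$, so that
\[
d(A,B):=\sum_{j\le p}|A_j\triangle B_j|=\|\I_A-\I_B\|^2 .
\]
A configuration is {\it elementary} if its sets are finite unions of half-open dyadic intervals or rectangles. Elementary configurations are dense: one approximates each set, removes the overlaps, and restores the measures by adding or deleting small dyadic cells.

\begin{lem}\label{lemround}
Let $A$ be a measurable process of configurations, and let $c$ be a $\kk$-predictable process in $L^2(\sZ)^p$ with $\E\int_0^T\|\I_{A(t)}-c(t)\|^2dt<\delta$. Then there is a $\kk$-simple process $B$ of elementary configurations such that $\E\int_0^Td(A(t),B(t))\,dt<5\delta$. If $\kk=\ff\vee\ff^\xi$ for a c\`adl\`ag process $\xi$, then the value of $B$ on $(t_k,t_{k+1}]$ can be taken to be $\F_{t_k}\vee\sigma(\xi(t_0),\dots,\xi(t_k))$-measurable, and the grid may be required to contain any given finite set.
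\end{lem}

\begin{proof}
Simple processes of the indicated type are dense among square-integrable predictable processes, so we may assume that $c$ is one of them. Let $\eta>0$. To each value of $c$ we assign an elementary configuration whose distance from that value exceeds the infimum over all configurations by at most $\eta$. This defines $B$, and $\|\I_A-\I_B\|\le2\|\I_A-c\|+\eta$. It remains to take $\eta$ small.
\end{proof}

\section{Conditioning on All but Finitely Many Jumps}\label{sec3}

In this section, $\ff$ is weakly Poissonian and has the representation property with respect to $N$. We fix $T>0$ and an integer $m\ge1$, and we denote by $\xi$ the restriction of $N$ to $(0,T]\times[0,m)$. We wish to fix all the randomness that is not contained in $\xi$. Conditioning on the rest of $N$ would not do, since $N$ need not generate $\ff$.

\subsection{An Initial Enlargement}

The next lemma is a variant of the piecing-out construction of Ikeda et al.\ \cite{INW}. For a c\`adl\`ag path $v$, we write $v^t$ for the path stopped at $t$, and $v^{t-}$ for the path equal to $v$ before $t$ and to $v_{t-}$ from $t$ on.

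\begin{lem}\label{lemfree}
Let $U=(U_j)_{j\ge0}$ be independent uniform variables, independent of a point measure $\wh\xi$ with the law of $\xi$. There is a process $\wh\Gamma$ on $[0,T]$ such that $(\wh\Gamma,\wh\xi)$ has the law of $(\Gamma^T,\xi)$ and, for each $t$, the variable $\wh\Gamma_t$ is a function of $U$ and of the points of $\wh\xi$ up to time $t$.
\end{lem}

\begin{proof}
By the representation property, there is a Borel function $\vartheta$ such that $\Delta\Gamma_t=\vartheta(t,\Gamma^{t-},z)$ at every point $(t,z)$ of $N$. Let $(T_j,z_j)$, $j\ge1$, be the points of $\xi$ in chronological order, with $T_0=0$ and $T_j=\infty$ after the last one. On $\{T_j\le T\}$ we define the record $R_j=(\Gamma^{T_j},(T_i,z_i)_{1\le i\le j})$. Let $K_j(R_j,dv)$ be the conditional law of $\Gamma^T$ given $R_j$ and the event $\{T_{j+1}=\infty\}$. We choose a Borel map $\Phi_j$ such that $\Phi_j(r,U_j)$ has the law $K_j(r,\cdot)$.

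We define $\wh\Gamma$ recursively, starting from the constant $\Gamma_0$. On $(\wh T_j,\wh T_{j+1})\cap(0,T]$ it follows the path $\Phi_j(\wh R_j,U_j)$. At $\wh T_{j+1}$ it makes the jump prescribed by $\vartheta$. The measurability assertion is then clear.

To identify the law, fix $t\le T$ and a bounded Borel function $h$. The event that $\xi$ has no point in $(t,T]$ is independent of $\F_t$, and $\P(T_{j+1}=\infty\,|\,\F_{T_j})=e^{-m(T-T_j)}$ on $\{T_j\le T\}$. Therefore
\begin{align*}
\E\big(h(R_j,\Gamma^{t-})\I_{\{T_j<t\le T_{j+1}\}}\big)
&=e^{m(T-t)}\,\E\big(h(R_j,\Gamma^{t-})\I_{\{T_j<t,\ T_{j+1}=\infty\}}\big)\\
&=\E\Big(\I_{\{T_j<t\}}\,e^{-m(t-T_j)}\int h(R_j,v^{t-})\,K_j(R_j,dv)\Big).
\end{align*}
If $h$ also depends on $(t,z)$, the compensation formula now gives
\[
\E\big(h(R_j,\Gamma^{T_{j+1}-},T_{j+1},z_{j+1})\I_{\{T_{j+1}\le T\}}\big)
=\E\int_0^T\!\!\int_0^m\!\!\int\I_{\{T_j<t\}}\,e^{-m(t-T_j)}h(R_j,v^{t-},t,z)\,K_j(R_j,dv)\,dz\,dt .
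\]
The same identity holds for the variables with hats, by construction. By induction, $R_j$ on $\{T_j\le T\}$ and $\wh R_j$ on $\{\wh T_j\le T\}$ have the same law. Given the record and the absence of further points, the whole path has the law $K_j$ in both models. The assertion follows, since $\xi$ has finitely many points.
\end{proof}

\subsection{Density Martingales}

\begin{lem}\label{lemdens}
Let $Y$ be an $\F_T$-measurable random vector with $|Y|\le1$, and let $0<\eta<1$. There are finitely many weights $p_i>0$, Borel maps $f_i$ with $|f_i|\le1$, and bounded $\ff$-martingales $D^i\ge\eta$, with $D^i_0=1$ and constant after $T$, such that:\\
(i) $\sum_ip_iD^i=1$,\\
(ii) no $D^i$ jumps at a time at which $\xi$ has a point,\\
(iii) $\sum_ip_i\,\E\big(D^i_T\,|Y-f_i(\xi)|^2\big)\le5\eta$.
\end{lem}

\begin{proof}
In the model of Lemma \ref{lemfree}, the copy $\wh Y$ of $Y$ is a function of $(U,\wh\xi)$. By martingale convergence, there are a finite partition $(C_i)$ of the range of $U$, with $p_i=\P(U\in C_i)>0$, and maps $f_i$ bounded by $1$, such that
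\[
\sum_i\E\big(\I_{\{U\in C_i\}}|\wh Y-f_i(\wh\xi)|^2\big)\le\eta .
\]
The law of $(\wh\Gamma,\wh\xi)$ given $\{U\in C_i\}$ has a density, bounded by $1/p_i$, with respect to the unconditional law. We evaluate this density at $(\Gamma^T,\xi)$ and let $G^i$ be the $\ff$-martingale that it closes. Then $\sum_ip_iG^i=1$ and $\sum_ip_i\E(G^i_T|Y-f_i(\xi)|^2)\le\eta$.

Given $\{U\in C_i\}$, the points of $\wh\xi$ after $t$ are still Poisson and independent of $\wh\Gamma_t$. Since $\F_t=\sigma(\Gamma_t)$, the $\ff$-compensator of $\xi$ under $G^i_T\cdot\P$ is thus still $dt\,dz$. Write $G^i=1+w*\wt N$ and put $h=\operatorname{sgn}(w)\I_{(0,T]\times[0,m)}$. Then
\[
0=\E\big(G^i_T\,(h*\wt N)_T\big)=\E\int_0^T\!\!\int_0^m|w|\,dz\,dt .
\]
Hence $G^i$ does not jump at the points of $\xi$. The martingales $D^i=(1-\eta)G^i+\eta$ have all the required properties.
\end{proof}

\section{Immersion under the Conditioned Measures}\label{sec4}

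We now apply Lemma \ref{lemdens} to one of two coupled copies. A change of probability whose density never jumps together with the other copy leaves that copy intact. This is where the finiteness of $J^1\cap J^2$ is used.

\begin{pro}\label{proapp}
Let $\ff$ be weakly Poissonian and finitely cosy. Let $Y$ be $\F_T$-measurable with $|Y|\le1$, and let $\eps>0$. Then there are a filtration $\hh$ in which a copy of $\ff$ is immersed, an integer $m$, a Poisson measure $\xi$ of $\hh$ on $(0,T]\times[0,m)$, and a Borel map $f$ with $|f|\le1$, such that the copy of $Y$ satisfies $\E|Y-f(\xi)|^2<\eps$.
\end{pro}

\begin{proof}
Fix $0<\eta<\min(1,\eps/20)$. We take copies $\ff^1,\ff^2\subset\hh$ as in Definition \ref{defcosy}, with $\E|Y^1-Y^2|^2<\eta$. The jump sets $J^1,J^2$ are the sets of times of the points of $N^1,N^2$. Let $S$ be the first time in $J^1\cap J^2$ at which the mark of $N^2$ is at least $m$. Since $J^1\cap J^2$ is locally finite, we can fix $m$ so large that $\P(S\le T)\le\eta$. The time $S$ is totally inaccessible, so the $\hh$-compensator $A$ of $\I_{[S,\infty)}$ is continuous. Moreover, $\E A_T\le\eta$.

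Let $\xi$ be the restriction of $N^2$ to $(0,T]\times[0,m)$, and let $p_i,f_i,D^i$ be given by Lemma \ref{lemdens} for $\ff^2$ and $Y^2$. Properties (i) and (iii) in that lemma imply
\begin{equation}\label{eq12}
\sum_ip_i\,\E\big(D^i_T\,|Y^1-f_i(\xi)|^2\big)\le2\eta+10\eta=12\eta .
\end{equation}

\noindent{\it Correction of the densities.} We fix $i$ and drop it from the notation. By immersion, $L=\int D_-^{-1}\,dD$ is an $\hh$-martingale, and $-1<\Delta L\le c$ for some constant $c>0$. Let $C$ be the $\hh$-compensator of $\Delta L_S\I_{[S,\infty)}$. It is continuous and satisfies $-A\le C\le cA$. We set
\[
\rho=S\wedge T\wedge\inf\{t:A_t\ge1\}
\]
and define $\bar D$ as the stochastic exponential of the local martingale $L-\Delta L_S\I_{[S,\infty)}+C$, stopped at $\rho$. Explicitly,
\[
\bar D_t=e^{C_t}\big(D_t\I_{\{t<S\}}+D_{S-}\I_{\{t=S\}}\big),\qquad t\le\rho .
\]
Thus $\bar D$ is a bounded, strictly positive martingale, and $\Q=\bar D_T\cdot\P$ is a probability equivalent to $\P$.

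The martingale $\bar D$ jumps only before $S$, and only at points of $N^2$ with marks at least $m$. Hence it jumps neither on $J^1$ nor at the points of $\xi$. Let $M$ be a bounded $\ff^1$-martingale or a compensated counting process of $\xi$. Then $M$ is a purely discontinuous $\hh$-martingale under $\P$ and $[M,\bar D]=0$. It follows that $M$ is an $\hh$-martingale under $\Q$. Since $\F^1_0$ is trivial, this gives $\Q=\P$ on $\F^1_\infty$. Under $\Q$, therefore, $\ff^1$ is still a copy of $\ff$ immersed in $\hh$, and $\xi$ is still a Poisson measure of $\hh$.

\smallskip\noindent{\it The error.} On $\{S>T,\ A_T<1\}$ we have $\bar D_T\ge D_Te^{-A_T}\ge D_T(1-A_T)$. In all cases, then,
\[
(D_T-\bar D_T)^+\le D_T\big(\I_{\{S\le T\}}+A_T\big).
\]
We restore the index $i$ and note that $S$ and $A$ do not depend on it. Since $\E\bar D^i_T=\E D^i_T$ and $\sum_ip_iD^i_T=1$, we obtain
\[
\sum_ip_i\,\E(\bar D^i_T-D^i_T)^+=\sum_ip_i\,\E(D^i_T-\bar D^i_T)^+\le\P(S\le T)+\E A_T\le2\eta .
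\]
Together with \eqref{eq12}, this yields $\sum_ip_i\,\E_{\Q_i}|Y^1-f_i(\xi)|^2\le12\eta+8\eta<\eps$. As $\sum_ip_i=1$, one of the pairs $(\Q_i,f_i)$ has the required properties.
\end{proof}

\section{Approximation inside the Original Filtration}\label{sec5}

Throughout this section, $\ff$ is weakly Poissonian and finitely cosy, and $N$ is any Poisson measure with respect to which it has the representation property.

\subsection{Removing the Extra Randomness}

The measure $\xi$ of Proposition \ref{proapp} lives on an extension. We imitate it within $\ff$, using the large marks of $N$ and the remote binary digits of the other marks as a source of randomness. Similar devices are used to approximate causal couplings by adapted ones (see, e.g., Beiglb\"ock and Lacker \cite{BL}).

\begin{pro}\label{proinside}
For every random vector $Y\in L^2(\F_\infty)$ and every $\eps>0$, there is an $\ff$-simple rearrangement $N'$ of $N$ such that $\E|Y-\E(Y\,|\,N')|^2<\eps$.
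\end{pro}

\begin{proof}
By approximation and scaling, we may assume that $Y$ is $\F_T$-measurable and $|Y|\le1$. We take $\hh,m,\xi,f$ from Proposition \ref{proapp} and identify $\ff$ with its copy. For $a=2^{-l}$ and $p=m/a$, let $I_j=[(j-1)a,ja)$ and $\xi_j(t)=\xi((0,t]\times I_j)$, $j\le p$. Taking $l$ large, we may assume that $f$ depends only on the values of $\xi_1,\dots,\xi_p$ at finitely many times, and that still $\E|Y-f|^2<\eps$. We then replace $\hh$ by the filtration generated by $\ff$ and $\xi_1,\dots,\xi_p$.

\smallskip\noindent{\it Step 1: a common driving measure.} The points of $N$ at which $\xi_j$ jumps have a compensator $q_j(t,x)\,dt\,dx$, where $q_j\ge0$ and $\sum_jq_j\le1$. The other jumps of $\xi_j$ have the intensity $r_j(t)=a-\int_0^\infty q_j(t,x)\,dx\in[0,a]$. For $-m\le x<0$, we put $q_j(t,x)=r_j(t)/m$. For $t\le T$, the sets
\[
A_j(t)=\Big\{(x,u):\ \sum_{i<j}q_i(t,x)\le u<\sum_{i\le j}q_i(t,x)\Big\},\qquad j\le p,
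\]
form a configuration in $\sZ=[-m,\infty)\times[0,1)$. For $t>T$ we take them empty. We apply Theorem \ref{thmrep} to the point measure that records, at each time, the mark of $N$ and the index of the $\xi_j$ that jumps, either of which may be absent. This gives, in an extension in which $\hh$ is immersed, a Poisson measure $N^*$ with marks in $\sZ$ such that
\[
N=\pi(N^*),\qquad\xi_j(t)=N^*\{(s,z):s\le t,\ z\in A_j(s)\}.
\]
Here $\pi(x,u)=x$ for $x\ge0$, and $\pi(x,u)=\partial$ otherwise.

\smallskip\noindent{\it Step 2: a finite rule.} Lemma \ref{lemround}, with $c=\I_A$, provides a simple process $B$ of elementary configurations for which $\E\int_0^Td(A,B)\,dt$ is as small as we please. Its grid $(t_k)$ contains the times used by $f$. Its value on $(t_k,t_{k+1}]$ has the form $b_k(\omega,(\xi_j(t_i))_{j\le p,\,i\le k})$, where $b_k$ is $\F_{t_k}$-measurable in $\omega$ and takes finitely many values.

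All these values are made of unions from one finite family of disjoint dyadic rectangles $R_l\subset[-m,K)\times[0,1)$, where $K$ is an integer. Given an array $\kappa=(\kappa_{kl})$ of nonnegative integers, we define $y=\Psi(\omega,\kappa)$ by $y_j(t_0)=0$ and
\[
y_j(t_{k+1})=y_j(t_k)+\sum_l\kappa_{kl}\,\I\big\{R_l\subset b_{k,j}\big(\omega,(y(t_i))_{i\le k}\big)\big\}.
\]
Let $\kappa^*_{kl}=N^*((t_k,t_{k+1}]\times R_l)$. By induction on $k$, we have $\Psi(\cdot,\kappa^*)=(\xi_j(t_k))$ unless $N^*$ has a point $(t,z)$ with $z$ in some $A_j(t)\triangle B_j(t)$. The latter event has probability at most $\E\int_0^Td(A,B)\,dt$. We may thus assume that
\begin{equation}\label{eqstar}
\E\big|Y-f(\Psi(\cdot,\kappa^*))\big|^2<\eps .
\end{equation}

\smallskip\noindent{\it Step 3: simulation.} Writing $\{\cdot\}$ for the fractional part, we define
\[
\psi_n(x)=\begin{cases}(x,\{2^nx\}),&0\le x<K,\\ (x-K-n-m,\{2^nx\}),&K+n\le x<K+n+m,\end{cases}
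\]
and $\kappa^n_{kl}=N((t_k,t_{k+1}]\times\psi_n^{-1}(R_l))$. For large $n$ we have $|\psi_n^{-1}(R_l)|=|R_l|$, so that $\kappa^n$ has the law of $\kappa^*$.

Let $g$ be a test function that equals a constant $g_{kl}$ on each $(t_k,t_{k+1}]\times R_l$ and vanishes elsewhere. Put $g_n(t,x)=g(t,\psi_n(x))$, with the value $0$ off the domain of $\psi_n$. Then $g_n$ converges weakly in $L^2(\rr_+^2)$ to $\bar g(t,x)=\int_0^1g(t,x,u)\,du$. Since $\E(\cE^N_\infty(h)\cE^N_\infty(h'))=e^{\langle h,h'\rangle}$ for test functions $h,h'$, and these exponentials are total in $L^2(\sigma(N))$, the variables $\cE^N_\infty(g_n)$ converge weakly in $L^2$ to $\cE^N_\infty(\bar g)$. By Lemma \ref{lemext}(ii), applied to $N=\pi(N^*)$, it follows that
\[
\E\Big(V\prod_{k,l}(1+g_{kl})^{\kappa^n_{kl}}\Big)\longrightarrow\E\Big(V\prod_{k,l}(1+g_{kl})^{\kappa^*_{kl}}\Big),\qquad V\in L^\infty(\F_\infty).
\]
The coefficients $\E(V\I_{\{\kappa^n=\kappa\}})$ of these generating functions are dominated by $\|V\|_\infty\P(\kappa^*=\kappa)$. Hence they converge to $\E(V\I_{\{\kappa^*=\kappa\}})$. We take $V=|Y-f(\Psi(\cdot,\kappa))|^2$ and sum over $\kappa$. By dominated convergence, \eqref{eqstar} remains true with $\kappa^n$ in place of $\kappa^*$, for some large $n$.

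Finally, let $y=\Psi(\cdot,\kappa^n)$. The configuration $\psi_n^{-1}\big(b_k(\cdot,(y(t_i))_{i\le k})\big)$ in $\rr_+$ is elementary and $\F_{t_k}$-measurable, and it takes finitely many values. On $(t_k,t_{k+1}]$, let $\varphi$ be an exchange of intervals that maps it onto $(I_1,\dots,I_p)$. Then $N'=\varphi(N)$ satisfies $N'((0,t_k]\times I_j)=y_j(t_k)$. Thus $f(y)$ is a function of $N'$, and $\E|Y-f(y)|^2<\eps$.
\end{proof}

\subsection{Staying Close to a Given Poisson Measure}

The measure $N'$ may be far from $N$. A second rearrangement, which loses no information, brings it back.

\begin{pro}\label{proclose}
Let $Y\in L^2(\F_\infty)$, let $\eps,T>0$, and let $I_j=[(j-1)a,ja)$, $j\le p$, with $a$ dyadic. There is a Poisson measure $N''$ with respect to which $\ff$ has the representation property, such that $\E|Y-\E(Y\,|\,N'')|^2<\eps$ and
\[
\P\big(N''((0,t]\times I_j)=N((0,t]\times I_j)\ \text{for all } t\le T,\ j\le p\big)>1-\eps .
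\]
\end{pro}

\begin{proof}
Let $M_j=\wt N((0,T]\times I_j)$. We apply Proposition \ref{proinside} to the vector $(Y,M_1,\dots,M_p)$ with precision $\eps/5$, and obtain $N'=\varphi(N)$. If $A_j(t)=\varphi_t(I_j)$, then $M_j=(\I_{A_j}*\wt N')_T$. On the other hand, $\E(M_j\,|\,N')=(c_j*\wt N')_\infty$ for some $\ff^{N'}$-predictable $c_j$. The isometry of stochastic integrals gives
\[
\E\int_0^T\|\I_{A(t)}-c(t)\|^2\,dt\le\sum_{j\le p}\E|M_j-\E(M_j\,|\,N')|^2<\eps/5 .
\]
By Lemma \ref{lemround}, there is an $\ff^{N'}$-simple process $B$ of elementary configurations with $\E\int_0^Td(A,B)\,dt<\eps$. Let $\chi_t$ be an exchange of intervals, depending only on $B(t)$, that maps $B(t)$ onto $(I_1,\dots,I_p)$. We set $N''=\chi(N')$.

The counting processes in the statement agree unless $N'$ has a point in some $A_j(t)\triangle B_j(t)$, which happens with probability less than $\eps$. Furthermore, the bijection used on $(t_k,t_{k+1}]$ is determined by $N'$ up to time $t_k$. By induction on $k$, the measure $N'$ can be recovered from $N''$. Hence $\sigma(N'')=\sigma(N')$, and the proof is complete.
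\end{proof}

\section{Standardness Criterion and Poissonian Filtrations}\label{sec6}

We begin with the easy implication.

\begin{lem}\label{lemeasy}
Every standard filtration is a finitely cosy jump filtration.
\end{lem}

\begin{proof}
Let $\ff$ be immersed in $\ff^\Pi$, where $\Pi$ is a Poisson measure. A square-integrable $\ff$-martingale $M$ is a constant plus an integral with respect to $\wt\Pi$. By immersion, $\langle M\rangle$ is the same in both filtrations. So $\ff$ is a jump filtration.

Let $\Pi'$ be an independent copy of $\Pi$ and let $\hh=\ff^\Pi\vee\ff^{\Pi'}$. Put $\Pi^1=\Pi$, and let $\Pi^2$ equal $\Pi$ on $Q_n=(0,n]\times[0,n)$ and $\Pi'$ elsewhere. Both are Poisson measures of $\hh$, so they carry copies of $\ff$ immersed in $\hh$. These copies can jump together only at the points of $\Pi$ in $Q_n$. Moreover, $\E|Y^1-Y^2|^2=2\,\E|Y-\E(Y\,|\,\Pi|_{Q_n})|^2$, which tends to $0$ as $n\to\infty$.
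\end{proof}

\subsection{Weakly Poissonian Filtrations}

To pass from approximate to exact generation, we use a category argument of the kind familiar from ergodic theory (see Burton et al.\ \cite{BKS}). The last assertion of the theorem has a Brownian predecessor in \cite{E2}.

\begin{theorem}\label{thmP}
For any filtration $\ff$, the following conditions are equivalent:\\
(i) $\ff$ is Poissonian,\\
(ii) $\ff$ is weakly Poissonian and standard,\\
(iii) $\ff$ is weakly Poissonian and finitely cosy.\\
If they hold, then every Poisson measure with respect to which $\ff$ has the representation property is a limit in probability, for the vague topology, of Poisson measures that generate $\ff$.
\end{theorem}

\begin{proof}
Theorem \ref{thmwat} gives (i)$\Rightarrow$(ii), and Lemma \ref{lemeasy} gives (ii)$\Rightarrow$(iii). Let us assume (iii).

The $\F_\infty$-measurable locally finite point measures on $\rr_+^2$ form a complete metric space under vague convergence in probability. Let ${\mathcal N}_0$ be the nonempty set of Poisson measures with respect to which $\ff$ has the representation property, and let ${\mathcal N}$ be its closure. Every $N\in{\mathcal N}$ is a Poisson measure of $\ff$. Indeed, the law and the adaptedness pass to the limit. So does the identity
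\[
\E\big(Ve^{-N(h)}\big)=\E(V)\,\exp\Big(-\iint(1-e^{-h})\,dz\,dt\Big),
\]
where $V\in L^\infty(\F_s)$ and $h\ge0$ is continuous with compact support in $(s,\infty)\times\rr_+$.

For $Y\in L^2(\F_\infty)$ and $\eps>0$, let
\[
{\mathcal O}(Y,\eps)=\big\{N\in{\mathcal N}:\ \E|Y-\E(Y\,|\,N)|^2<\eps\big\}.
\]
A measure $N\in{\mathcal N}$ belongs to this set if and only if $\E|Y-f(N)|^2<\eps$ for some bounded continuous $f$. Hence the set is open. Now let $N\in{\mathcal N}_0$, and apply Proposition \ref{proclose} with $T\to\infty$, $a\to0$, $pa\to\infty$ and precision tending to $0$. The resulting measures converge to $N$ and eventually lie in ${\mathcal O}(Y,\eps)$. So the set is also dense in ${\mathcal N}$.

Since $L^2(\F_\infty)$ is separable, Baire's theorem shows that $\sigma(N)=\F_\infty$, up to null sets, for a dense set of $N\in{\mathcal N}$. For such an $N$ and any $Y\in L^2(\F_t)$, the immersion of $\ff^N$ in $\ff$ gives $Y=\E(Y\,|\,\F_t)=\E(Y\,|\,\F^N_t)$. Therefore $\ff=\ff^N$.
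\end{proof}

The representation property alone is not sufficient. The following example copies a construction that is well known in the Brownian setting (see \cite{E2}).

\begin{ex}
Let $({\mathcal V}_n)_{n\le0}$ and $(e_n)_{n\le0}$ be as in Theorem \ref{thmver}, and let $(U_n)_{n\le0}$ be independent uniform variables, independent of ${\mathcal V}_0$. Using an isomorphism of atomless standard probability spaces, we encode $(e_n,U_n)$ bijectively as a Poisson measure on $(2^{n-1},2^n]\times\rr_+$. These pieces, with an independent piece after time $1$, form a Poisson measure $N$. Let $\F_t={\mathcal V}_{n-1}\vee\F^N_t$ for $2^{n-1}\le t<2^n$, and $\F_t={\mathcal V}_0\vee\F^N_t$ for $t\ge1$. Then $\F_{2^n}={\mathcal V}_n\vee\sigma(U_k,\,k\le n)$. By independence, $\F_0=\bigcap_n\F_{2^n}$ is trivial. The representation property holds after each time $2^n$, and hence on $\rr_+$. Thus $\ff$ is weakly Poissonian. It is not standard, since $({\mathcal V}_n)$ is immersed in $(\F_{2^n})$, whereas a Poissonian filtration sampled at the times $2^n$ is generated by independent variables.
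\end{ex}

\subsection{General Jump Filtrations}

We now allow the jump kernel to have atoms, or a finite and random total mass.

\begin{theorem}\label{thmS}
A filtration is standard if and only if it is a finitely cosy jump filtration.
\end{theorem}

\begin{proof}
Let $\ff$ be a finitely cosy jump filtration. In view of Lemma \ref{lemeasy} and Theorem \ref{thmP}, it is enough to immerse $\ff$ in a filtration $\kk$ that is weakly Poissonian and finitely cosy.

\smallskip\noindent{\it Construction of $\kk$.} Let $\mu$ and $\nu$ be as in Section \ref{sec2}. We choose a Borel injection $\iota$ from the set of possible jumps into $\rr_+$ that maps $\{1/(n+1)<|x|\le1/n\}$ into $(n,n+1)$ for every $n\ge0$. Then $\Lambda_t(y)=\nu_t\{\iota\le y\}$ is finite for $y<\infty$.

On a product extension, we attach independent uniform labels to the times in $J$, enumerated by stopping times with disjoint graphs. We also add an independent Poisson measure $\Pi$. We enlarge $\ff$ by $\ff^\Pi$ and by revealing each label at the time to which it is attached. The filtration $\ff$ stays immersed, and the labelled jump measure has the compensator $\nu_t(dx)\,du\,dt$. Let $N$ consist of the point
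\begin{equation}\label{eqquant}
\big(t,\ \Lambda_t(\iota(x)-)+u\,\nu_t(\{x\})\big)
\end{equation}
for each jump $(t,x)$ with label $u$, and of those points $(t,z)$ of $\Pi$ for which $z\ge\Lambda_t(\infty)$. The mark in \eqref{eqquant} transforms $\nu_t(dx)\,du$ into the Lebesgue measure on $[0,\Lambda_t(\infty))$. Hence $N$ is a Poisson measure. Moreover, $\mu=\theta(N)$, where $\theta(t,z)=\iota^{-1}(\inf\{y:\Lambda_t(y)>z\})$ when this is defined, and $\theta(t,z)=\partial$ otherwise. By Lemma \ref{lemext}(i), the filtration $\kk=\ff\vee\ff^N$ is weakly Poissonian. Clearly, $\ff$ is immersed in it.

\smallskip\noindent{\it Cosiness of $\kk$.} Let $J_n=\{t\le n:|\Delta\Gamma_t|>1/n\}$. Let $\zeta_n$ consist of the labels of the times in $J_n$, in chronological order, and of the restriction of $\Pi$ to $Q_n=(0,n]\times[0,n)$. Given a random vector $V\in L^2({\mathcal K}_\infty)$ and $\eta>0$, we can find $n$ and a finite sum
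\[
W=\sum_kY_k\,h_k(\zeta_n),\qquad Y_k\in L^\infty(\F_\infty),\quad h_k\text{ bounded},
\]
with $\|V-W\|_2<\eta$. Let $M$ be the compensated counting process of $J_n$, which is a square-integrable $\ff$-martingale. We apply Definition \ref{defcosy} to the vector formed by $M_\infty$ and the $Y_k$, with precision $\eps$. Then
\[
\P(J_n^1\ne J_n^2)\le\E\,\#(J^1_n\triangle J^2_n)=\E[M^1-M^2]_\infty=\E|M^1_\infty-M^2_\infty|^2<\eps .
\]

We enlarge $\hh$ as before, attaching one label to each time in $J^1\cup J^2$. We add Poisson measures $\Pi^1,\Pi^2$, independent of everything else, that agree on $Q_n$ and are independent outside it. The construction above, carried out for each copy, gives two copies $\kk^1,\kk^2$ of $\kk$. By Lemma \ref{lemext}(i), they are immersed in the enlarged filtration. They can jump together only on $J^1\cap J^2$ or at the points of $\Pi^1$ in $Q_n$, hence on a locally finite set. On $\{J^1_n=J^2_n\}$ we have $\zeta^1_n=\zeta^2_n$. Thus $\|W^1-W^2\|_2<\eta$ if $\eps$ is small enough, and then $\|V^1-V^2\|_2<3\eta$.
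\end{proof}

\section{Applications to Stochastic Equations}\label{sec7}

The solution of a stochastic equation may carry less information than the driving noise, or more. We give one application to each situation.

\subsection{Natural Filtrations of Strong Solutions}

\begin{cor}
Let $X$ be a c\`adl\`ag process in $\rr^d$ whose jump measure $\mu$ has the $\ff^X$-compensator $\nu_t(dx)\,dt$, where $\nu_t$ is diffuse and infinite. Assume that $\ff^X$ has the representation property with respect to $\mu$. If $X$ is adapted to the filtration of a L\'evy process with no Gaussian part, and is Markov relative to that filtration, then $\ff^X$ is generated by a gamma process.
\end{cor}

\begin{proof}
Since $\nu_t$ is diffuse and infinite, formula \eqref{eqquant} defines a Poisson measure $N$ of $\ff^X$ without any labels or additional points. As $\mu$ is a predictable image of $N$, the filtration $\ff^X$ is weakly Poissonian. By the Markov property, it is immersed in the filtration of the L\'evy process. The latter is standard, because its jump measure has the law of a deterministic image of a Poisson measure. Theorem \ref{thmP} applies.
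\end{proof}

\subsection{Equations without Strong Solutions}

Let $0<\alpha<2$, and let $Z$ be the isotropic $\alpha$-stable process in $\rr^d$ with L\'evy measure $\lambda(dz)=|z|^{-d-\alpha}dz$. We consider the equation
\begin{equation}\label{sde}
dX_t=\sigma(X_{t-})\,dZ_t,\qquad X_0=x_0,
\end{equation}
where the matrices $\sigma(x)$ and $\sigma(x)^{-1}$ are bounded and $\sigma$ is H\"older continuous of order $\gamma\in(0,1]$. For every $x_0$, the equation has a weak solution, which is unique in law (see Bass and Chen \cite{BC} and Chen and Zhang \cite{CZ}). Since $Z=\int\sigma(X_-)^{-1}dX$, the associated martingale problem is well posed.

\begin{theorem}\label{thmsde}
If $\gamma>1-1/\alpha$, then $\ff^X=\ff^{Z'}$ for some process $Z'$ with the same law as $Z$.
\end{theorem}

\begin{proof}
By Theorem \ref{thmmp}(ii), the filtration $\ff^X$ has the representation property with respect to the jump measure of $X$, and hence that of $Z$. So it is weakly Poissonian, and its jump set is that of $X$. Bounded Lipschitz functions of finitely many values of $X$ are dense in $L^2(\F^X_\infty)$. By Theorem \ref{thmP}, it therefore suffices to do the following for each $T$ and each small $\delta>0$: construct two jointly immersed solutions, with locally finitely many common jumps, for which $\P(\sup_{t\le T}|X^1_t-X^2_t|>\delta)$ is arbitrarily small. We use a version of the reflection coupling of Lindvall and Rogers \cite{LR}.

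The assumption on $\gamma$ allows us to fix $0<\beta<\min(1,\alpha)$ with $\beta+\gamma\alpha>\alpha$. Let $K=2/\sqrt{1-\beta}$. The parameters $b,\ell,\eps>0$ will be chosen later. The constants $c,C>0$ depend only on $d,\alpha,\beta$ and $\sigma$.

\smallskip\noindent{\it The coupling.} For $x,y\in\rr^d$, put $v=x-y$, $r=|v|$ and $\varrho=b(r-K\ell)^+$. If $v\ne0$, let $e$ be the unit vector in the direction of $\sigma(x)^{-1}v$. We set $z'=z-2\langle z,e\rangle e$ if $0<|z|\le\varrho$, and $z'=z$ otherwise. Define
\begin{align*}
{\mathcal G}f(x,y)={}&\mathrm{p.v.}\!\int_{|z|\le\eps}\big(f(x+\sigma(x)z,y)+f(x,y+\sigma(y)z)-2f(x,y)\big)\,\lambda(dz)\\
&+\int_{|z|>\eps}\big(f(x+\sigma(x)z,\,y+\sigma(y)z')-f(x,y)\big)\,\lambda(dz).
\end{align*}
This operator satisfies the positive maximum principle and, by dominated convergence, maps $C_c^\infty(\rr^{2d})$ into $C_0(\rr^{2d})$. It is conservative because $\sigma$ is bounded. By Theorem \ref{thmmp}(i), its martingale problem has a solution $(X^1,X^2)$ starting from $(x_0,x_0)$. The map $z\mapsto z'$ preserves $\lambda$ and $|z|$. Hence each coordinate solves the martingale problem of \eqref{sde} in the joint filtration. By Theorem \ref{thmmp}(ii), each is Markov relative to that filtration, so its own filtration is immersed in it. Common jumps occur at the finite rate $\lambda\{|z|>\eps\}$.

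\smallskip\noindent{\it A Lyapunov function.} Let $s=(\ell^2+r^2)^{1/2}$ and $V(v)=s^\beta$, regarded also as a function of $(x,y)$. Put $\Delta_h=V(v+h)+V(v-h)-2V(v)$. The derivatives of $V$ of order $k\le3$ are bounded by $Cs^{\beta-k}$, and $|V(v+h)-V(v)|\le|h|^\beta$. Therefore
\begin{equation}\label{eqdiff}
|\Delta_h|\le C\min\big(s^{\beta-2}|h|^2,\,|h|^\beta\big).
\end{equation}
Since $h(z)=\sigma(x)z-\sigma(y)z'$ is odd in $z$, we have $2\,{\mathcal G}V=I_1+I_2+I_3$, where
\[
I_1=\int_{|z|\le\eps}\big(\Delta_{\sigma(x)z}+\Delta_{\sigma(y)z}\big)\,d\lambda,\qquad
I_2=\int_{|z|>\eps\vee\varrho}\Delta_{h(z)}\,d\lambda,\qquad
I_3=\int_{\eps<|z|\le\varrho}\Delta_{h(z)}\,d\lambda .
\]
In $I_2$ we have $|h(z)|\le Cr^\gamma|z|$. As $\beta<\alpha<2$, the bound \eqref{eqdiff} gives
\[
|I_1|\le C\ell^{\beta-2}\eps^{2-\alpha},\qquad|I_2|\le Cr^{\gamma\alpha}s^{\beta-\alpha}.
\]

The term $I_3$ vanishes unless $r>K\ell$. In that case, the second derivative of $V$ in the direction of $v$ equals $\beta s^{\beta-4}(\ell^2-(1-\beta)r^2)\le-cr^{\beta-2}$. For $|z|\le\varrho$,
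\[
h(z)=2\langle z,e\rangle\,\sigma(x)e+(\sigma(x)-\sigma(y))z',
\]
and the vector $\sigma(x)e$ is parallel to $v$, with length between $c$ and $C$. For small $b$ we have $|h(z)|\le r/2$. If $r\le1$, Taylor's formula then yields
\[
\Delta_{h(z)}\le r^{\beta-2}\big(-c\langle z,e\rangle^2+C(r^\gamma+b)|z|^2\big).
\]
The average of $\langle z,e\rangle^2$ over a sphere is $|z|^2/d$. We can thus fix $b$ so that, for all sufficiently small $\delta$ and all $r\le\delta$,
\[
I_3\le-c\,r^{\beta-2}\int_{\eps<|z|\le\varrho}|z|^2\,\lambda(dz)\le0 .
\]
Assume now that $\eps\le bK\ell/2$. If $2K\ell\le r\le\delta$, then $\varrho\ge br/2\ge2\eps$, and so $I_3\le-cb^{2-\alpha}r^{\beta-\alpha}$. Hence $I_2+I_3\le0$ in this range, once $\delta$ is below a threshold that does not depend on $\ell$ or $\eps$. If $r\le\min(2K\ell,\delta)$, then $I_2+I_3\le C\ell^{\beta+\gamma\alpha-\alpha}$. We conclude that
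\[
{\mathcal G}V\le\eta:=C\big(\ell^{\beta+\gamma\alpha-\alpha}+\ell^{\beta-2}\eps^{2-\alpha}\big)\qquad\text{for }r\le\delta .
\]

Let $\tau=\inf\{t:|X^1_t-X^2_t|>\delta\}$. By It\^o's formula, the process $V(X^1_{t\wedge\tau}-X^2_{t\wedge\tau})-\eta(t\wedge\tau)$ is a local supermartingale. It is bounded below on $[0,T]$, so $\delta^\beta\,\P(\tau\le T)\le\ell^\beta+\eta T$. The right-hand side tends to $0$ when first $\eps\to0$ and then $\ell\to0$.
\end{proof}

\begin{rem}
In general one cannot take $Z'=Z$. For $d=1$ and every $\gamma<\min(1,1/\alpha)$, Bass et al.\ \cite{BBC} constructed a coefficient as above for which pathwise uniqueness fails. Since the joint law of $(X,Z)$ is unique, the equation then has no strong solution. For every $\alpha<2$, their range of exponents overlaps ours. Theorem \ref{thmsde} thus parallels the result of \'Emery and Schachermayer \cite{ES1} that the filtration of Tsirelson's equation is Brownian.
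\end{rem}

\section{Appendix: Classical Results Used in the Proofs}

For the first theorem, which goes back to Watanabe and It\^o, see Theorems II.4.8 and III.4.34 in Jacod and Shiryaev \cite{JS}.

\begin{theorem}\label{thmwat}
An $\hh$-adapted point measure $N$, with at most one point at each time, has the deterministic compensator $dt\,\lambda(dz)$ if and only if it is Poisson with this intensity and its points after any time $t$ are independent of ${\mathcal H}_t$. In that case, $\ff^N$ has the representation property with respect to $N$ and is immersed in $\hh$.
\end{theorem}

The next result is due to El Karoui and Lepeltier \cite{EL}; see also Theorem II.7.4 in Ikeda and Watanabe \cite{IW}.

\begin{theorem}\label{thmrep}
Let $\mu$ be an $\hh$-adapted point measure, with at most one point at each time, marks in a standard Borel space $E$, and compensator $\nu_t(dx)\,dt$. Let $(\sZ,\lambda)$ be a $\sigma$-finite standard measure space. Suppose that $\theta$ is an $\hh$-predictable function with values in $E\cup\{\partial\}$ such that $\nu_t(B)=\lambda\{z:\theta(t,z)\in B\}$ for all Borel sets $B\subset E$. Then, in an extension in which $\hh$ is immersed, there is a Poisson measure $N$ with intensity $dt\,\lambda(dz)$ such that $\mu=\theta(N)$.
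\end{theorem}

For Vershik's example, see \cite{V} or \cite{ES2}.

\begin{theorem}\label{thmver}
There is a separable filtration $({\mathcal V}_n)_{n\le0}$ with a trivial tail and the following two properties. First, ${\mathcal V}_n={\mathcal V}_{n-1}\vee\sigma(e_n)$, where $e_n$ is a fair sign independent of ${\mathcal V}_{n-1}$. Second, no copy of $({\mathcal V}_n)$ is immersed in a filtration generated by independent random variables.
\end{theorem}

The last theorem combines Theorems 4.5.4, 4.3.8 and 4.4.2 in Ethier and Kurtz \cite{EK} with Theorem III.4.29 in \cite{JS}. We call ${\mathcal G}$ conservative if $f_k\to1$ and ${\mathcal G}f_k\to0$, boundedly and pointwise, for some sequence $f_k\in C_c^\infty$.

\begin{theorem}\label{thmmp}
(i) Let ${\mathcal G}:C_c^\infty(\rr^n)\to C_0(\rr^n)$ be a conservative linear operator that satisfies the positive maximum principle. Then its martingale problem has a c\`adl\`ag solution for every starting point.\\
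(ii) If the martingale problem is well posed, then a solution relative to a filtration $\hh$ is Markov relative to $\hh$. If, moreover, ${\mathcal G}$ is an operator of L\'evy type with no second-order part and the starting point is deterministic, then the natural filtration of the solution has the representation property with respect to its jump measure.
\end{theorem}

\end{document}
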